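\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\it Proof:}\ }{\hfill$\Box$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\tw}{\operatorname{tw}}

\title{Dynamics of surface homeomorphisms homotopic to reducible maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider homeomorphisms $f$ of a closed surface, possibly with marked points, whose mapping class is reducible and of infinite order, for instance a Dehn twist in genus at least two. For each curve $c$ of the canonical reduction system we prove a dichotomy: either the number of times an orbit crosses $c$ is uniformly bounded, or some periodic orbit crosses $c$ with positive speed and $f$ has positive topological entropy. No smoothness, recurrence or preservation of area is assumed. As an application, we show that in genus at least two no homeomorphism whose mapping class has infinite order acts parabolically on the fine curve graph.
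\end{abstract}

\section{Introduction and main results}

This paper is about surface homeomorphisms whose mapping class is reducible and of infinite order. The Nielsen--Thurston model of such a class preserves a canonical system of curves, which its orbits never cross. Another homeomorphism in the same class may preserve no curve at all, and we want to know how much of the reduction it must keep.

Three questions come up. Can orbits cross a reducing curve an unbounded number of times, but only with zero speed? Can they cross it with positive speed, although no periodic orbit does? Can the homeomorphism act on the fine curve graph as a parabolic isometry? All three kinds of behavior occur in the class of the identity: see \cite{kt} for the first, irrational flows for the second and \cite{bhmmw} for the third.

Our starting point is the work of Addas-Zanata, Tal and Garcia \cite{atg}. They proved that a torus homeomorphism homotopic to a Dehn twist, with a single rational vertical rotation number, has bounded vertical deviations. The irrational case on the torus has been announced by Corr\^ea and Kocsard \cite{ck}. In genus at least two, Guih\'eneuf and Tal \cite{gt} proved that either deviations are bounded or a periodic orbit crosses, for maps isotopic to the identity and closed geodesics that track an ergodic measure. They use the forcing theory of \cite{lct}, which requires an isotopy to the identity. Le Calvez \cite{lc} found infinitely many periodic orbits for non-wandering maps in Dehn twist classes.

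As for the fine curve graph, the isometry types of torus homeomorphisms isotopic to the identity were classified in \cite{bhmmw,gm1}, and the hyperbolic type in higher genus was studied in \cite{gm2}. Bowden, Hensel and Webb \cite{bhw2} point out that parabolic isometries are much less understood beyond the torus. As far as we know, the three questions were open in genus at least two, even for the class of a single Dehn twist. We answer all of them in the negative, for every reducible class of infinite order.

\medskip
{\large\bf Definitions:}
\begin{enumerate}
\item $S$ is a closed orientable surface, $f$ is a homeomorphism of $S$ and $P$ is a finite invariant set, possibly empty, such that $\Sigma=S\setminus P$ has negative Euler characteristic. We give $\Sigma$ a complete hyperbolic metric of finite area. Its universal cover is $\tS$ and the deck group is $G$.

\item A {\it reducing curve} is a closed geodesic in the canonical reduction system of the mapping class of $f|_\Sigma$, see \cite{blm,fm}. Reducing curves exist exactly when this class has infinite order and is not pseudo-Anosov. Some iterate of $f$ preserves orientation, fixes each point of $P$, and is isotopic to a map which preserves each reducing curve and its sides and is, away from annuli around these curves, the identity or pseudo-Anosov on each complementary piece. A reducing curve that bounds no pseudo-Anosov piece then carries a non-zero power of a Dehn twist. We always replace $f$ by such an iterate.

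\item Let $c$ be a reducing curve. Take $f_0$ isotopic to $f$ in $\Sigma$ with $f_0(c)=c$, and lifts $F,F_0$ joined by a lift of the isotopy. For $z\in\Sigma$ with lift $\tilde z$, the {\it crossing number} $\cro_n(z)$ is the number of lifts of $c$ that separate $F^n(\tilde z)$ from $F_0^n(\tilde z)$. The {\it crossing speed} is
$$\rho_c(f)=\lim_{n\to\infty}\frac1n\sup_{z\in\Sigma}\cro_n(z).$$

\item If $S$ has genus at least two, the {\it fine curve graph} has the essential simple closed curves of $S$ as vertices, and edges join disjoint curves. Its metric $d^\dagger$ is Gromov hyperbolic \cite{bhw1,bhmmw}. The map $f$ is {\it elliptic} if its orbits in this graph are bounded, {\it hyperbolic} if $d^\dagger(x,f^n(x))$ grows linearly, and {\it parabolic} otherwise.
\end{enumerate}

The first result excludes sublinear diffusion across a reducing curve.

\begin{theorem}\label{t1}
Let $c$ be a reducing curve. If $\rho_c(f)=0$, then there is $M>0$ such that $\cro_n(z)\le M$ for all $z\in\Sigma$ and $n\in\Z$.
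\end{theorem}

The second describes the other case.

\begin{theorem}\label{t2}
Let $c$ be a reducing curve. If $\rho_c(f)>0$, then $f$ has a periodic point $p\in\Sigma$ with $\lim \cro_n(p)/n>0$, and $f$ has positive topological entropy.
\end{theorem}

Since marked points are allowed, these theorems apply to any homeomorphism, even of the sphere, relative to a finite invariant set with a reducing curve. Together they show that without entropy the Nielsen--Thurston reduction holds up to a bounded error.

\begin{corollary}\label{c1}
If $f$ has zero topological entropy, then the crossing numbers with every reducing curve are uniformly bounded. If moreover $P=\emptyset$ and the class of $f$ has infinite order, then $f$ is elliptic.
\end{corollary}

The last result answers the third question, with no assumption on entropy.

\begin{theorem}\label{t3}
Let $S$ be closed, orientable and of genus at least two. If the mapping class of $f$ has infinite order, then $f$ is elliptic or hyperbolic. Equivalently, every parabolic homeomorphism has an iterate isotopic to the identity.
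\end{theorem}

The main idea comes from \cite{atg}. There a vertical half-line is attached to the top of an invariant set, and the twist keeps all its iterates on one side of it. This turns an estimate for $f$ into an estimate for every $f^n$. In our setting the vertical coordinate takes values in a tree, and the vertical translation that commutes with the map on the cylinder has no counterpart. So we attach half-lines to both ends of an orbit segment that goes as far as possible in a given time. Two such lines cannot cross. The action of the mapping class converts this fact into control of the time at which the segment passes a given lift of $c$. Unlike \cite{atg}, we do not obtain an explicit value of $M$ or an invariant continuum.

Some other ideas are borrowed. The exchange of ends in lemma \ref{comp} resembles the forcing lemma of \cite{lct}. The horseshoe in theorem \ref{t2} is built in the spirit of \cite{ky,pps}. For pseudo-Anosov pieces we use the balance time of \cite{mm}. Lemma \ref{bicorn} adapts the bicorn arguments of \cite{ps,ras}, which were brought to the fine curve graph in \cite{bhw2}.

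Section 2 develops the tools and section 3 contains the proofs of the statements above. None of these statements is affected by passing to an iterate of $f$. From now on $c$ is a fixed reducing curve and $\rho=\rho_c(f)$.

\section{Basic Tools}

\subsection{The dual tree and the heights $h_n$}

Let $(T,d)$ be the tree dual to the lifts of $c$. It has an edge of length one for each lift and a vertex for each complementary region. We orient the edges towards a chosen side of $c$. If $c$ bounds a pseudo-Anosov piece, we choose a side on which such a piece $Y$ lies. The group $G$ acts transitively on the edges and preserves their orientations, and a non-trivial element fixes at most one edge.

Fix an edge $e$, a generator $\tau$ of its stabilizer and a lift $F$ of $f$ that commutes with $\tau$. The lift $F$ extends to the circle at infinity, so it induces an automorphism $\Phi$ of $T$, which fixes $e$ and preserves the orientations of the edges. Thus the group generated by $G$ and $F$ acts on both $\tS$ and $T$.

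In each component of $S\setminus c$ choose a spine: a finite graph containing the points of $P$ in that component, with no vertex of valence one outside $P$. The complement of the spines is an annulus $S^1\times\,]0,1[$ with core $c=S^1\times\{1/2\}$. Its lifts are strips, one for each edge of $T$. We send each strip onto its edge by the second coordinate, and the lifted spines to the vertices. This gives a continuous $G$-equivariant map $h:\tS\to T$, for which the lifts of $c$ are the preimages of the midpoints of the edges. Put
$$h_n=\Phi^{-n}\circ h\circ F^n,\qquad M_n=\sup_{z\in\tS}d(h_0(z),h_n(z)).$$
Each $h_n$ is $G$-equivariant, and
\begin{equation}\label{shift}
h_j\circ F^n=\Phi^n\circ h_{j+n},\qquad d(h_i(z),h_j(z))\le M_{i-j}.
\end{equation}
So $M_{-n}=M_n$ and $M_{n+m}\le M_n+M_m$. The distance $d(h_0(z),h_n(z))$ differs from the crossing number by at most one. Hence $\rho=\lim M_n/n=\inf_{n>0}M_n/n$.

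\begin{lemma}\label{ray}
Let $z\in\tS$, $n\in\Z$ and $o\in T\setminus\{h_n(z)\}$. There is a half-line starting at $z$ which $h_n$ maps homeomorphically onto a geodesic ray of $T$ that prolongs $[o,h_n(z)]$. It converges to the point at infinity determined by this ray.
\end{lemma}

\begin{proof}
It suffices to treat $n=0$. The lifted spines form a forest with no leaves. So each of their points lies on a proper line contained in them, and this line separates the plane. The point is therefore accessible from two different strips. We can now cross one strip after another, never returning to the strip just left. The resulting half-line crosses a nested sequence of lifts of $c$, so it converges.
\end{proof}

\begin{lemma}\label{cpt}
The supremum $M_n$ is attained. For each $\epsilon>0$ there is a compact set $Z\subset\tS$ whose $G$-translates cover $\{z:d(h_0(z),h_n(z))\ge\epsilon\}$, and $h_0(Z)\cup h_n(Z)$ lies in a finite subtree. The set of $z$ such that $[h_0(z),h_n(z)]$ contains two given edges is relatively compact.
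\end{lemma}

\begin{proof}
The function $d(h_0,h_n)$ descends to $\Sigma$. On a small horoball at a cusp, both $h_0$ and $h_n$ are close to the unique vertex fixed by the stabilizer of the cusp. So the function tends to zero at $P$, which gives the maximum and the set $Z$. A compact set meets finitely many strips, which gives the finite subtree. Finally, only finitely many elements of $G$ send a pair of edges of a finite subtree to a given pair of distinct edges.
\end{proof}

\subsection{Turns and their crossing times}

We now fix a subtree $C\subset T$, the {\it center}. The components of $T\setminus C$ are called {\it branches}, and the distance to $C$ is called {\it depth}. We also fix two sets of branches, $\mathcal I$ and $\mathcal O$.
\begin{itemize}
\item {\it Twist case:} $c$ bounds no pseudo-Anosov piece. Then $C=e$, the set $\mathcal I$ consists of the branches at the initial vertex of $e$, and $\mathcal O$ of those at its terminal vertex.
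\item {\it Pseudo-Anosov case:} $C$ is the terminal vertex of $e$, the set $\mathcal I$ consists of the branches whose first edge is oriented towards $C$, and $\mathcal O$ consists of all branches.
\end{itemize}
Let $|C|\in\{0,1\}$ be the length of $C$ and let $G_C$ be its stabilizer in $G$. A {\it turn} is a pair $\omega=(\alpha,\beta)\in\mathcal I\times\mathcal O$ with $\alpha\ne\beta$. Both $G_C$ and $\Phi$ act on turns. In either case, a branch on the initial side of $e$ and a branch on its terminal side form a turn.

The first edge of a branch $\alpha$ corresponds to a lift of $c$. On the side away from $C$, this lift bounds a half-plane $H_\alpha$ with an open arc at infinity $I_\alpha$. If $h(z)\in\alpha$ has depth at least one, then $z\in H_\alpha$. If $h_n(z)\in\alpha$, lemma \ref{ray} gives a half-line from $z$ to a point of $I_\alpha$, along which $h_n$ stays in $\alpha$ and has strictly increasing depth. We call it an {\it outward half-line for $h_n$}.

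The arcs $I_\alpha$ are pairwise disjoint. Two turns are {\it linked} if their four branches are distinct and the two arcs of one separate the two arcs of the other.

The next lemma is the only place where we use that $c$ is a reducing curve. One should think of $s(\omega)$ as the time at which an orbit making the turn $\omega$ passes through $C$.

\begin{lemma}\label{time}
There are a $G_C$-invariant real function $s$ on turns and constants $L,\kappa>0$ with the following properties.
\begin{enumerate}
\item[(a)] $s(\Phi\omega)=s(\omega)-1$.
\item[(b)] Suppose $|s(\omega)-s(\omega')|\ge L$. Then there are $k\ge1$ and sequences $\gamma_i,\delta_i,\delta'_i\in G_C$, $i\in\Z$, with $\delta_i\ne\delta_i'$ and
$$(\gamma_{i+k},\delta_{i+k},\delta'_{i+k})=(\tau\gamma_i,\tau\delta_i,\tau\delta'_i),$$
such that both $\delta_i\omega'$ and $\delta'_i\omega'$ are linked with both $\gamma_{i-1}\omega$ and $\gamma_i\omega$. In particular, $\omega$ is linked with two $G_C$-translates of $\omega'$.
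\item[(c)] Let $w,w'\in\tS$ and $p,q\in\Z$. Suppose that $h_p(w),h_p(w')$ lie in a common branch and that $h_q(w),h_q(w')$ lie in the two branches of a turn $\omega$, all four points having depth at least one. Then $|s(\omega)-q|\le\kappa(|p-q|+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Once (a) is known, (\ref{shift}) allows us to assume $q=0$ in (c). Then $w,w'$ lie in the two half-planes of $\omega$, while $F^p(w),F^p(w')$ lie in a common half-plane $H_\alpha$.

{\it Twist case.} Let $\theta$ be the orthogonal projection onto the axis of $\tau$, scaled so that $\theta\circ\tau=\theta+1$. It extends to the two open arcs at infinity bounded by the axis, and is a homeomorphism from each of them onto $\mathbb R$. The function $\theta\circ F-\theta$ descends to a compact annulus, so it is bounded. Each $\theta(H_\alpha)$ is an interval of length at most one. Put $\theta(\alpha)=\inf\theta(I_\alpha)$ and $\tw(\alpha,\beta)=\theta(\beta)-\theta(\alpha)$.

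The pieces adjacent to $c$ are identity pieces. So on each of the two arcs, some $\tau^{-m}F$ has a fixed point. The difference $t$ of the two exponents $m$ is the power of the Dehn twist, so $t\neq0$. Inverting $\tau$ if necessary, we have $t>0$ and
$$|\tw(\Phi^j\omega)-\tw(\omega)-jt|<2\quad\text{for all }j\in\Z.$$
Define $s(\omega)=\min\{j:\tw(\Phi^j\omega)\ge0\}$. Then (a) holds and $|t\,s(\omega)+\tw(\omega)|\le t+2$.

In (b), if $L$ is large then $|\tw(\omega)-\tw(\omega')|\ge5$. So $\omega$ is linked with $\tau^j\omega'$, $\tau^{j+1}\omega'$ and $\tau^{j+2}\omega'$ for some $j$. Take $k=1$, $\gamma_i=\tau^i$, $\delta_i=\tau^{i+j}$ and $\delta'_i=\tau^{i+j+1}$. In (c), we have $|\tw(\omega)|\le3+2|p|\sup|\theta\circ F-\theta|$, which is enough.

{\it Pseudo-Anosov case.} Let $\widetilde Y$ be the lift of $Y$ adjacent to the axis of $\tau$ on its terminal side, and let $G_Y\subset G_C$ be its stabilizer. Give the interior of $Y$ the singular flat metric of its pseudo-Anosov map, and let $X$ be the metric completion of its universal cover. This is a CAT(0) space, with one added point for each boundary line and each cusp of $\widetilde Y$. We count these points as singular. Collapsing each half-plane of the complement of $\widetilde Y$ to the corresponding point gives a continuous $G_Y$-equivariant map $\psi:\tS\to X$. It sends each $H_\alpha$ to a single point $x_\alpha$.

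The lift $F$ corresponds to an affine map $\mathcal A$ of $X$, which multiplies horizontal lengths by $\lambda>1$ and vertical lengths by $1/\lambda$. The distance between $\psi\circ F^{\pm1}$ and $\mathcal A^{\pm1}\circ\psi$ is bounded. Indeed, it is $G_Y$-invariant, it vanishes far inside the complementary half-planes and it tends to zero in the cusps.

The group $G_C$ is transitive on $\mathcal I$. So it is enough to define $s$, in a $\tau$-invariant way, on the turns $\omega=(\alpha,\beta)$ for which $e$ is the first edge of $\alpha$. For these, $x_\alpha\ne x_\beta$. Let $\sigma$ be the first saddle connection of the geodesic $[x_\alpha,x_\beta]$, and let $a,b$ be its horizontal and vertical lengths. A pseudo-Anosov map has no horizontal or vertical saddle connection, so $ab>0$. Define $s(\omega)$ by $\lambda^{s}a=\lambda^{-s}b$. Then (a) holds.

Some power of $\mathcal A$ brings $a/b$ into $[1,\lambda^2]$ without changing $ab$, and lengths of saddle connections are bounded below. So $ab\ge\epsilon^2$ for a fixed $\epsilon>0$, and
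\begin{equation}\label{len}
d_X(x_\alpha,x_\beta)\ge\operatorname{length}(\sigma)\ge\epsilon\lambda^{|s(\omega)|}.
\end{equation}
In (c), we have $\psi(F^pw)=\psi(F^pw')$. Applying $F^{\mp1}$ one step at a time gives $d_X(\psi(w),\psi(w'))\le{\rm const}\cdot\lambda^{|p|}$. Together with (\ref{len}), this proves (c).

To prove (b), fix a $\tau$-periodic staircase in $X$ that avoids the singular points. It is made of horizontal segments $a_i$ and vertical segments $b_i$, with $b_i$ joining $a_{i-1}$ to $a_i$. Lengthen these segments slightly, so that consecutive ones cross, and let $b_i'$ be a nearby parallel copy of $b_i$, also chosen periodically.

Suppose $s(\omega')\ge s(\omega)+L$; the other case is symmetric. Applying a power of $\Phi$, we may assume $s(\omega)\le1-L/2$ and $s(\omega')\ge L/2-1$. For large $L$, by (\ref{len}), the saddle connection $\sigma$ of $\omega$ is very long and almost horizontal, and the saddle connection $\sigma'$ of $\omega'$ is very long and almost vertical. Every infinite half-leaf of either invariant foliation is dense \cite{flp}. Hence, for $L$ large enough, there are $\gamma_i,\delta_i,\delta'_i\in G_Y$ such that $\gamma_i\sigma$, $\delta_i\sigma'$, $\delta_i'\sigma'$ contain segments very close to $a_i$, $b_i$, $b'_i$ respectively. We choose them periodically.

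Two geodesics of $X$ that cross transversally at a regular point have no other common point. This gives $\delta_i\ne\delta'_i$. It also shows that, when pushed slightly off the added points, two such geodesics become arcs in $\widetilde Y$ that cross exactly once and end on four distinct boundary lines. So the corresponding turns are linked, and (b) follows.
\end{proof}

If $f$ is replaced by $f^q$ and $s$ by $s/q$, then $L$ is divided by $q$. {\it From now on we assume $L=1/4$}, and we put $K=M_1+1$.

\subsection{On the sets $R_n$}

Fix a sign, $+$ or $-$. For $n\ge0$ and $a,b>0$, we say that $z\in\tS$ is a {\it witness} for $(a,b)$ at time $n$ if:
\begin{itemize}
\item $h_0(z)$ has depth at least $a$ and $h_n(z)$ has depth at least $b$;
\item their branches form a turn, in this order if the sign is $+$ and in the opposite order if the sign is $-$.
\end{itemize}
We write $s(z)$ for the value of $s$ on this turn. Let $R_n\subset\,]0,\infty[^2$ be the set of pairs that have a witness at time $n$. The arguments for the two signs are identical.

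By lemma \ref{cpt}, the witnesses for a given pair form a set that is compact modulo $G_C$. So $s$ is bounded on them, and $R_n$ is closed in the open quadrant. The set $R_n$ is stable under decreasing either coordinate, and $a+b+|C|\le M_n$ on it. Its boundary $\partial R_n$ in the open quadrant consists of the points of $R_n$ that no point of $R_n$ exceeds strictly in both coordinates.

Changing the final or the initial time by one, we see from (\ref{shift}) that if $(a,b)\in R_n$ and $a,b>K$, then $(a,b-K)$ and $(a-K,b)$ belong to $R_{n\pm1}$. This has the following consequence.

\medskip
$(*)$ {\it Let $(a,b)\in\partial R_n$ with $a,b>K$, and let $n'=n\pm1$. Moving either one of the two coordinates by at most $K$, we can reach $\partial R_{n'}$. The coordinate can be moved upwards if $(a,b)\in R_{n'}$, and downwards otherwise.}
\medskip

The next lemma plays the role of the free half-lines of \cite{atg}.

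\begin{lemma}\label{comp}
Let $z$ be a witness for $(a,b)\in\partial R_n$ and let $z'$ be a witness for $(a',b')\in\partial R_{n'}$.
\begin{enumerate}
\item[(a)] If $a=a'$ and $b+b'>M_{n-n'}$, then $|s(z)-s(z')|<1/4$.
\item[(b)] If $b=b'$ and $a+a'>M_{n-n'}$, then $|s(z)-s(z')-(n-n')|<1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails. By lemma \ref{time}(b), after translating $z'$ by an element of $G_C$, the turns of $z$ and $z'$ are linked. Let $r_0,r_1$ be outward half-lines from $z$ for $h_0$ and $h_n$. Let $r_0',r_1'$ be outward half-lines from $z'$ for $h_0$ and $h_{n'}$. The paths $r_0\cup r_1$ and $r_0'\cup r_1'$ have linked ends at infinity, so they have a common point $w$.

We cannot have $w\in r_0\cap r_0'$, because $h_0(w)$ would lie in two different branches. We cannot have $w\in r_1\cap r_1'$, because then $d(h_n(w),h_{n'}(w))\ge b+b'>M_{n-n'}$.

Suppose $w\in r_0\cap r_1'$. The two cases just excluded show that $w\ne z$ and $w\ne z'$. So $h_0(w)$ has depth greater than $a$ and $h_{n'}(w)$ has depth greater than $b'$. Their branches are distinct, and so they form a turn of the given sign. This contradicts $(a,b')\in\partial R_{n'}$. In the same way, $w\in r_0'\cap r_1$ contradicts $(a,b)\in\partial R_n$. This proves (a).

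For (b), replace $z,z'$ by $F^n(z),F^{n'}(z')$. By (\ref{shift}), these points have the same depths as before, on the time intervals $[-n,0]$ and $[-n',0]$. The values of $s$ on their turns are $s(z)-n$ and $s(z')-n'$. The final times now agree, and the same argument applies with the two ends exchanged.
\end{proof}

The two parts of the lemma together prevent the sets $R_n$ from advancing and then receding.

\begin{lemma}\label{mono}
If $(a,b)\in\partial R_n$ and $a,b\ge6K$, then $(a,b)$ is an interior point of $R_{n-1}$ or of $R_{n+1}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of $(x,y)\in\partial R_n$ such that $\Delta=(x-y)-(a-b)$ lies in $[-2K,2K]$. Each value of $\Delta$ in this range is taken exactly once, at a point whose coordinates are within $2K$ of those of $(a,b)$. So $\Gamma$ is an arc.

The arc $\Gamma$ does not meet $\partial R_{n\pm1}$, since at a common point the two parts of lemma \ref{comp} would contradict each other. Therefore, if the lemma fails, $\Gamma$ is disjoint from $R_{n-1}\cup R_{n+1}$. Using $(*)$, we move from any point of $\Gamma$ to another point of $\partial R_n$ as follows.
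\begin{itemize}
\item If $\Delta\ge0$, decrease $x$ to reach $\partial R_{n-1}$, and then increase $y$ to reach $\partial R_n$.
\item If $\Delta<0$, decrease $y$ to reach $\partial R_{n+1}$, and then increase $x$ to reach $\partial R_n$.
\end{itemize}
In the first case $\Delta$ decreases by at most $2K$, and in the second it increases by at most $2K$. So the new point is again in $\Gamma$.

Choose a witness for each point visited. Each move consists of a step with $y$ fixed, in which time decreases by one, and a step with $x$ fixed. By lemma \ref{comp}, each move lowers $s$ by more than $1/2$. We can go on forever, but $s$ is bounded on the witnesses for $(4K,4K)$ at time $n$. This is a contradiction.
\end{proof}

\subsection{Distances in the fine curve graph}

Here $P=\emptyset$. A {\it period} of a simple closed curve $y$ is a path in the universal cover that projects once around $y$.

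\begin{lemma}\label{dist}
Let $x,y$ be essential simple closed curves. Let $\eta$ be a continuous equivariant map from the universal cover to the tree dual to $x$, for which the lifts of $x$ are the preimages of the midpoints. If the $\eta$-image of a period of $y$ has diameter at most $m$, then $d^\dagger(x,y)\le\kappa_0(m+1)$, where $\kappa_0$ is a universal constant.
\end{lemma}

\begin{proof}
Let $\gamma$ generate the stabilizer of the lift $\tilde y$ that contains the period. The image of the period contains a fixed point of $\gamma$ or a fundamental segment of its axis. So there is a $\gamma$-equivariant map $\eta'$ on $\tilde y$, within distance $m+1$ of $\eta$, which is either constant at a vertex or a homeomorphism onto the axis. Extend it equivariantly, interpolating along geodesics of the tree in thin collars of the lifts of $y$, so that $d(\eta,\eta')\le m+2$ everywhere. Interpolating once more, we get equivariant maps $\eta=\eta_0,\dots,\eta_k=\eta'$ with $d(\eta_i,\eta_{i+1})<1/10$ and $k\le10m+30$.

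Identify an edge with $[0,1]$, and let $J_i$ be $]1/5,2/5[$ for even $i$ and $]3/5,4/5[$ for odd $i$. Consider the annular cover associated with this edge. In it, the $\eta_i$-preimage of an interior point of the edge is compact and separates the two ends, and the preimage of $J_i$ projects injectively to $S$. A regular level set of a smooth approximation of $\eta_i$ therefore contains an essential simple closed curve $x_i$ of $S$, lying over $J_i$.

The curves $x,x_0,\dots,x_k$ form a path in the fine curve graph. Since $\eta'$ is constant or monotone along $\tilde y$, we can choose $x_k$ to cross $y$ transversally in at most $m$ points. The usual surgery argument then gives $d^\dagger(x_k,y)\le2m+2$.
\end{proof}

Let $x,x'$ be smooth essential curves in general position. A {\it bicorn} of $x,x'$ is an essential simple closed curve formed by an arc of $x$ and an arc of $x'$. We also count $x$ and $x'$ as bicorns.

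\begin{lemma}\label{bicorn}
(a) Let $\xi\subset x$ and $\xi'\subset x'$ be arcs. If a lift of $\xi$ meets two different lifts of $\xi'$, then there is a bicorn formed by a subarc of $\xi$ and a subarc of $\xi'$.

(b) Let $x_0,\dots,x_k$ be a path in the fine curve graph, made of smooth curves in general position, with $k\le2^j$. Every bicorn of $x_0,x_k$ is within distance $\kappa_1j$ of a vertex of the path, where $\kappa_1$ is a universal constant.
\end{lemma}

\begin{proof}
(a) Along the lift of $\xi$, take two consecutive intersections with lifts of $\xi'$ that lie on different lifts. Close up the subarc between them along $\xi'$.

(b) Let $y=\xi\cup\xi'$ be a bicorn of $x,x'$, and let $x''$ be a third curve. Follow a period of $x''$ from a point not over $y$. Stop as soon as two different lifts of $\xi$, or two different lifts of $\xi'$, have been met. If this happens, (a) gives a bicorn $y'$ of $x,x''$ or of $x'',x'$. If it does not, put $y'=x''$. In both cases a period of $y'$ meets at most three lifts of $y$. So $d^\dagger(y,y')\le\kappa_1$ by lemma \ref{dist}. If $y$ is $x$ or $x'$, we simply take $y'=y$.

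Apply this with $x''$ in the middle of the path, and repeat $j$ times. The only bicorns of two disjoint curves are the curves themselves, so we end at a vertex of the path.
\end{proof}

\section{Proofs}

\subsection{Proof of theorem 1}

We assume that $M_n$ is unbounded and show that $\rho>0$.

For each sign, the union of the sets $R_n$ is either the whole quadrant or misses some point of the diagonal. So we can fix $A\ge6K$ such that, for each sign, either $(A,A)$ belongs to no $R_n$, or $(A+3,A+5)\in R_m$ for some $m$. We fix such an $m$ for each sign of the second kind. Let $B$ be a bound for $|s|$ on the witnesses for $(A,A)$ at these times $m$, and fix an integer $N\ge3B+1$.

Call $n$ a {\it record} if $M_j\le M_n$ for $0\le j\le n$. Let $n$ be a record that is larger than the chosen values of $m$ and has $M_n\ge2A+4$. We claim that
\begin{equation}\label{gain}
M_j>M_n+1\quad\text{for some }j\in\{n+1,\dots,n+N\}.
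\end{equation}
Suppose not, so that $M_j\le M_n+1$ for $0\le j\le n+N$.

Take $z$ with $d(h_0(z),h_n(z))=M_n$. The segment $[h_0(z),h_n(z)]$ contains an edge whose ends are at distance between $A$ and $A+2$ from $h_0(z)$. Translating $z$, we may assume that this edge is $e$. Then, for one of the signs, $z$ is a witness for a pair $(a,b)$ with
$$A\le a\le A+2,\qquad b=M_n-a-|C|\ge A.$$
This sign is of the second kind, and we keep it fixed. The point $(a,b)$ lies in $\partial R_n$, and it is not interior to $R_{n-1}$, because $n$ is a record.

Let $a_j$ be the largest number with $(a_j,b)\in R_j$, so that $a_n=a$. Lemma \ref{mono} shows that $a_{n+1}$ exists and exceeds $a_n$. Then $(a_{n+1},b)\in\partial R_{n+1}\setminus R_n$, and the lemma applies again. Continuing in this way, we get
$$A\le a_n<a_{n+1}<\dots<a_{n+N}\le A+3,$$
where the last inequality comes from $M_{n+N}\le M_n+1$.

Let $z_j$ be a witness for $(a_j,b)\in\partial R_j$. Lemma \ref{comp}(b), applied to consecutive times, gives
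\begin{equation}\label{drift}
s(z_{n+N})-s(z_n)>3N/4.
\end{equation}
On the other hand, for each $j\in\{n,\dots,n+N\}$ there is $b_j\ge A+5$ with $(a_j,b_j)\in\partial R_m$. Since
$$b+b_j\ge M_n+2>M_{j-m},$$
lemma \ref{comp}(a) compares the time $j$ directly with the time $m$, and gives $|s(z_j)|<B+1/4$. This contradicts (\ref{drift}), so (\ref{gain}) holds.

Thus each large record $n$ is followed by a record $n'\le n+N$ with $M_{n'}>M_n+1$. It follows that $\rho\ge1/N$. \hfill$\Box$

\subsection{Proof of theorem 2}

Suppose $\rho>0$. For a large integer $n$, put $r=\lfloor\rho n/20\rfloor+1/2$. Let $D$ be the set of $z\in\tS$ such that $h(z)$ has depth at most $r$. It is a convex $G_C$-invariant set, bounded by lifts of $c$.

A {\it crossing arc} is an arc whose interior lies in the interior of $D$ and whose ends lie on $\partial D$, over the two branches of a turn. We write $s(u)$ for the value of $s$ on the turn of a crossing arc $u$. We will use two remarks.
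\begin{itemize}
\item If the ends of an arc lie over opposite sides of $e$ and are not interior to $D$, then the arc contains a crossing arc.
\item Two crossing arcs with linked turns have intersection number $\pm1$, so they meet in the interior of $D$. To see this, prolong them by outward half-lines.
\end{itemize}

\begin{lemma}\label{walls}
If $n$ is large, there are crossing arcs $u$ and $v$, contained in lifts of $f^n(c)$ and $f^{-n}(c)$ respectively, such that $s(v)-s(u)\ge3L$ and each of $h_{-n}(u)$ and $h_n(v)$ is a single point of depth at least $18r$.
\end{lemma}

\begin{proof}
Take $z$ with $d(h_0(z),h_n(z))=M_n$. Let $x,x'$ be the midpoints of the first and last whole edges of $[h_0(z),h_n(z)]$. Then $d(x,x')\ge M_n-3$. The lines $l=h_0^{-1}(x)$ and $l'=h_n^{-1}(x')$ bound two half-planes that both contain $z$ and have disjoint arcs at infinity. So $l$ meets $l'$, that is, $x'\in h_n(l)$. The subtree $h_n(l)$ is invariant under the stabilizer of $x$, so it also meets the edge that contains $x$.

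Translate so that the edge of $[x,x']$ whose midpoint is at distance $r+3/2$ from $x'$ is $e$. Then $x'$ has depth greater than $r$. The point $x$ lies on the other side of $e$, at depth at least $M_n-r-5$. This is at least $18r$ for large $n$, because $M_n\ge\rho n$. So $F^n(l)$ contains a crossing arc $u$, and $h_{-n}(u)=\{\Phi^n(x)\}$.

Let $w,w'$ be the ends of $u$. Fix a small $\epsilon>0$ and put
$$p=\lfloor-n/20-\epsilon n\rfloor,\qquad q=\lceil-n/20+\epsilon n\rceil.$$
Since $M_j/j\to\rho$, for large $n$ we have $M_{n+p}<M_n-r-6$ and $M_q<r-1$. The first inequality puts $h_p(w)$ and $h_p(w')$ in the branch of $\Phi^n(x)$. The second puts $h_q(w)$ and $h_q(w')$ in the two branches of the turn of $u$. All these points have depth at least one. By lemma \ref{time}(c), $|s(u)-q|\le\kappa(2\epsilon n+3)$. As $\epsilon$ is arbitrary, $s(u)=-n/20+o(n)$.

The same construction for $f^{-1}$ and $-s$ gives $v$, with $s(v)=n/20+o(n)$.
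\end{proof}

Fix such $n$, $u$ and $v$.

\begin{lemma}\label{step}
Let $V,V'$ be the translates of $v$ by two different elements of $G_C$, and put $y=h_n(V)$, $y'=h_n(V')$. The geodesics from $C$ to $y$ and to $y'$ share at most one edge. Let $e'$ be the edge of the first one at distance $\lfloor5r\rfloor$, or at distance $\lfloor10r\rfloor$, from $C$. Let $g=\gamma F^n$, with $\gamma\in G$, be such that $g(e')=e$. Then:
\begin{enumerate}
\item[(a)] $g(D)$ meets no $G_C$-translate of $u$;
\item[(b)] $g(V)$ and $g(V')$ lie outside $D$, over opposite sides of $e$;
\item[(c)] $D\cap g^{-1}(D)$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-trivial element of $G_C$ sends one geodesic to the other. It fixes their common part, which therefore has at most one edge.

By (\ref{shift}), $h_j\circ g=g\circ h_{j+n}$. For $w\in D$, the point $h_{-n}(gw)=g(h(w))$ has depth at most $12r$. On the translates of $u$, the depth of $h_{-n}$ is at least $18r$. This gives (a). Next, $h(g(V))=g(y)$ and $h(g(V'))=g(y')$. The points $y,y'$ lie on opposite sides of $e'$, at distance more than $2r$ from it, which gives (b). Finally, if $w\in D\cap g^{-1}(D)$, then $[h_0(w),h_n(w)]$ joins the $r$-neighborhoods of $C$ and $g^{-1}(C)$. So it contains two edges that do not depend on $w$, and (c) follows from lemma \ref{cpt}.
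\end{proof}

Apply lemma \ref{time}(b) to the turns of $u$ and $v$, and put $u_i=\gamma_iu$, $v_i=\delta_iv$ and $v_i'=\delta_i'v$. Both $v_i$ and $v_i'$ meet both $u_{i-1}$ and $u_i$.

\begin{lemma}\label{stretch}
In the situation of lemma \ref{step}, there is $i\in\Z$ with the following property. For every path $\xi$ in $D$ that joins $V$ and $V'$, the path $g(\xi)$ has a subpath in $D$ that joins $v_i$ and $v_i'$.
\end{lemma}

\begin{proof}
Choose subarcs $\sigma_i\subset v_i$ and $\sigma_i'\subset v_i'$ going from $u_{i-1}$ to $u_i$, periodically in $i$. Connecting consecutive arcs $\sigma_i$ along the arcs $u_i$, we get a $\tau$-periodic path $\Lambda$ in the interior of $D$. It joins the two fixed points of $\tau$ at infinity.

By lemma \ref{step}(b), we can prolong $g(\xi)$ by outward half-lines that avoid $D$ and end on opposite sides of these two points. So the intersection number $g(\xi)\cdot\Lambda$ is $\pm1$. By lemma \ref{step}(a), $g(\xi)$ avoids all the arcs $u_i$. Hence
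$$\sum_i g(\xi)\cdot\sigma_i=\pm1.$$
The ends of $\sigma_i$ lie outside $g(D)$, the arcs $g(V)$ and $g(V')$ avoid $\sigma_i$, and $D$ is simply connected. So $g(\xi)\cdot\sigma_i$ is the same for all paths $\xi$ in $D$ from $V$ to $V'$. Fix $i$ for which it is not zero.

Consider the subpaths of $g(\xi)$ that have their ends on $\partial D$ and the rest in the interior of $D$. Finitely many of them meet $\sigma_i$, and one of them, $\xi'$, has $\xi'\cdot\sigma_i\ne0$. The arcs $\sigma_i$ and $\sigma_i'$, together with subarcs of $u_{i-1}$ and $u_i$, form a loop in the interior of the convex set $D$. Its intersection number with $\xi'$ is zero. Therefore $\xi'\cdot\sigma'_i\ne0$, and $\xi'$ meets both $v_i$ and $v_i'$.
\end{proof}

We now build a finite directed graph. Its vertices are the ordered pairs $(v_i,v_i')$ and $(v_i',v_i)$, with $0\le i<k$. From each vertex $(V,V')$ we draw two arrows, one for each choice of $e'$ in lemma \ref{step}.

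To define the arrow, take $g$ and $i$ as in lemmas \ref{step} and \ref{stretch}. Composing $g$ with a power of $\tau$, we may assume $0\le i<k$. The geodesics from $C$ to $h_n(v_i)$ and to $h_n(v_i')$ share at most one edge. So one of them shares at most one edge with the geodesic from $C$ to $g(C)$. Order the pair $\{v_i,v_i'\}$ so that the corresponding arc comes first. The arrow points to this ordered pair and is labeled $g$.

Consider an infinite path in the graph, with labels $g_1,g_2,\dots$, and put $C_j=(g_j\cdots g_1)^{-1}(C)$. Consecutive subtrees $C_j$ are at distance at least $4r$. By our choice of order, the geodesics from $C_j$ to $C_{j-1}$ and to $C_{j+1}$ share at most one edge. As $T$ is a tree,
\begin{equation}\label{escape}
d(C,C_j)\ge3rj.
\end{equation}
Start with any path in $D$ joining the two arcs of the first vertex. Lemma \ref{stretch} gives a nested sequence of subpaths, and hence a point $z\in D$ such that $g_j\cdots g_1(z)\in D$ for all $j$. In particular, $h_{jn}(z)$ is within distance $r$ of $C_j$.

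The graph contains a cycle. Let $g_1,\dots,g_m$ be its labels and put $g=g_m\cdots g_1$, an orientation preserving lift of $f^{mn}$. Take the point $z$ associated with the infinite repetition of the cycle. Its forward $g$-orbit stays in the compact set $D\cap g_1^{-1}(D)$. By Brouwer's theorem, an orientation preserving homeomorphism of the plane with a bounded forward orbit has a fixed point, see \cite{fr}. So $g$ fixes a point $\tilde p$, which projects to a periodic point $p$ of $f$. We have $h_{jmn}(\tilde p)=g^{-j}(h(\tilde p))$. By (\ref{escape}), $\lim\cro_j(p)/j>0$.

It remains to estimate the entropy. From a given vertex there are $2^j$ paths of length $j$. Extend each one to an infinite path and take a point $z$ as above. By lemma \ref{step}(c), these points lie in a fixed compact subset of $\tS$, and the forward $f^n$-orbits of their projections lie in a fixed compact set $E\subset\Sigma$.

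If two paths first differ at step $i\le j$, their subtrees $C_i$ are at distance at least $4r$. So the images of the two points under $F^{in}$ are separated by at least two lifts of $c$, and their distance has a fixed positive lower bound. By uniform continuity near $E$, there is an arbitrarily small $\epsilon>0$ with the following property: if two points over $E$ are $\epsilon$-close, and the projections of their $F^n$-orbits remain in $E$ and $\epsilon$-close, then the $F^n$-orbits themselves remain $\epsilon$-close. A fixed proportion of our $2^j$ points lies in a single set of diameter less than $\epsilon$. Their projections form a $(j+1,\epsilon)$-separated set for $f^n$. Hence the topological entropy of $f^n$ is at least $\log2$. \hfill$\Box$

\subsection{Proof of corollary 1}

If the entropy is zero, theorem \ref{t2} gives $\rho_c(f)=0$ for every reducing curve $c$, and theorem \ref{t1} applies.

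Suppose also that $P=\emptyset$ and that the class of $f$ has infinite order. Every homeomorphism in a pseudo-Anosov class has positive entropy \cite{flp}, so there is a reducing curve $c$. The $h$-image of a lift of $f^n(c)$ has diameter at most $2M_n$. By lemma \ref{dist}, $d^\dagger(c,f^n(c))$ is bounded. \hfill$\Box$

\subsection{Proof of theorem 3}

Taking isotopy classes gives an equivariant $1$-Lipschitz map from the fine curve graph to the curve graph. So if the class of $f$ is pseudo-Anosov, $f$ is hyperbolic by \cite{mm}. Otherwise there is a reducing curve $c$. If $M_n$ is bounded, then $f$ is elliptic, as in the previous proof. By theorem \ref{t1}, we may therefore assume $\rho>0$. We use $n,r,D,u,v$ from the proof of theorem \ref{t2}.

We claim that for each $j\ge1$, some lift of $f^{jn}(c)$ contains a crossing arc $u^j$ with $|s(u^j)-s(u)|<L$. Take $u^1=u$. Given $u^j$, we have $|s(u^j)-s(v)|\ge L$. By lemma \ref{time}(b), $u^j$ meets two $G_C$-translates $V,V'$ of $v$. Take $g$ as in lemma \ref{step}. By part (b) of that lemma, $g(u^j)$ contains a crossing arc $u^{j+1}$. By part (a), this arc meets no $G_C$-translate of $u$, so $|s(u^{j+1})-s(u)|<L$ by lemma \ref{time}(b). This proves the claim.

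Symmetrically, some lift of $f^{-jn}(c)$ contains a crossing arc $v^j$ with $|s(v^j)-s(v)|<L$. Since $s(v)-s(u)\ge3L$, the arc $u^j$ has non-zero intersection number with two $G_C$-translates of $v^j$.

Suppose now that $f$ is not hyperbolic, and put
$$d_j=d^\dagger(c,f^{jn}(c))=d^\dagger(c,f^{-jn}(c)).$$
We show that $d_j$ is bounded. In a Gromov hyperbolic space there is a constant $\kappa_2$ such that an isometry $\varphi$ is hyperbolic whenever $d(x,\varphi^2x)>d(x,\varphi x)+\kappa_2$ for some point $x$ \cite[chapter 9]{cdp}. So a geodesic $\mathcal G$ from $f^{-jn}(c)$ to $f^{jn}(c)$ has length at most $d_j+\kappa_2$. By the triangle inequality, all its vertices are at distance at least $(d_j-\kappa_2)/2$ from $c$.

If $u^j$ or $v^j$ does not project injectively to $S$, then it contains a period of its curve, and $d_j\le\kappa_0(2r+2)$ by lemma \ref{dist}. Suppose that both project injectively. Replace the vertices of $\mathcal G$ by $C^0$-close smooth curves in general position. Each vertex moves by at most $2$ in the graph. Consecutive vertices remain disjoint, and the two non-zero intersection numbers persist.

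Lemma \ref{bicorn}(a) gives a bicorn $y$ of the two ends of this path. A period of $y$ is formed by a subarc of the perturbed $u^j$ and a subarc of a translate of the perturbed $v^j$. Its $h$-image has diameter at most $4r+3$, so $d^\dagger(c,y)\le\kappa_0(4r+4)$ by lemma \ref{dist}. Lemma \ref{bicorn}(b) now gives
$$\frac{d_j-\kappa_2}{2}\le\kappa_0(4r+4)+\kappa_1\bigl(1+\log_2(d_j+\kappa_2)\bigr)+2.$$
As $r$ does not depend on $j$, the sequence $d_j$ is bounded. Hence $f$ is elliptic. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{atg} Addas-Zanata S., Tal F. A. and Garcia B. A. (2014): Dynamics of homeomorphisms of the torus homotopic to Dehn twists. {\it Ergodic Theory Dynam. Systems} {\bf 34}, 409--422.

\bibitem{blm} Birman J., Lubotzky A. and McCarthy J. (1983): Abelian and solvable subgroups of the mapping class groups. {\it Duke Math. J.} {\bf 50}, 1107--1120.

\bibitem{bhmmw} Bowden J., Hensel S., Mann K., Militon E. and Webb R. (2022): Rotation sets and actions on curves. {\it Adv. Math.} {\bf 408}; arXiv:2104.11217.

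\bibitem{bhw1} Bowden J., Hensel S. and Webb R. (2022): Quasi-morphisms on surface diffeomorphism groups. {\it J. Amer. Math. Soc.} {\bf 35}, 211--231.

\bibitem{bhw2} Bowden J., Hensel S. and Webb R. (2024): Towards the boundary of the fine curve graph. arXiv:2402.18948.

\bibitem{cdp} Coornaert M., Delzant T. and Papadopoulos A. (1990): {\it G\'eom\'etrie et th\'eorie des groupes}. Lecture Notes in Math. {\bf 1441}, Springer.

\bibitem{ck} Corr\^ea H. and Kocsard A. (2026): Bounded vertical deviations and irrational circle factors in Dehn twist classes. arXiv:2609.11627.

\bibitem{fm} Farb B. and Margalit D. (2012): {\it A primer on mapping class groups}. Princeton University Press.

\bibitem{flp} Fathi A., Laudenbach F. and Po\'enaru V. (1979): Travaux de Thurston sur les surfaces. {\it Ast\'erisque} {\bf 66--67}.

\bibitem{fr} Franks J. (1992): A new proof of the Brouwer plane translation theorem. {\it Ergodic Theory Dynam. Systems} {\bf 12}, 217--226.

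\bibitem{gm1} Guih\'eneuf P.-A. and Militon E. (2023): Parabolic isometries of the fine curve graph of the torus. arXiv:2302.08184.

\bibitem{gm2} Guih\'eneuf P.-A. and Militon E. (2023): Hyperbolic isometries of the fine curve graph of higher genus surfaces. arXiv:2311.01087.

\bibitem{gt} Guih\'eneuf P.-A. and Tal F. A. (2025): Bounded deviations in higher genus I: closed geodesics. arXiv:2511.14222.

\bibitem{ky} Kennedy J. and Yorke J. A. (2001): Topological horseshoes. {\it Trans. Amer. Math. Soc.} {\bf 353}, 2513--2530.

\bibitem{kt} Koropecki A. and Tal F. A. (2014): Area-preserving irrotational diffeomorphisms of the torus with sublinear diffusion. {\it Proc. Amer. Math. Soc.} {\bf 142}, 3483--3490.

\bibitem{lc} Le Calvez P. (2022): Conservative surface homeomorphisms with finitely many periodic points. {\it J. Fixed Point Theory Appl.} {\bf 24}.

\bibitem{lct} Le Calvez P. and Tal F. A. (2018): Forcing theory for transverse trajectories of surface homeomorphisms. {\it Invent. Math.} {\bf 212}, 619--729.

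\bibitem{mm} Masur H. and Minsky Y. (1999): Geometry of the complex of curves I: Hyperbolicity. {\it Invent. Math.} {\bf 138}, 103--149.

\bibitem{pps} Passeggi A., Potrie R. and Sambarino M. (2018): Rotation intervals and entropy on attracting annular continua. {\it Geom. Topol.} {\bf 22}, 2145--2186.

\bibitem{ps} Przytycki P. and Sisto A. (2017): A note on acylindrical hyperbolicity of mapping class groups. {\it Adv. Stud. Pure Math.} {\bf 73}, 255--264.

\bibitem{ras} Rasmussen A. (2020): Uniform hyperbolicity of the graphs of nonseparating curves via bicorn curves. {\it Proc. Amer. Math. Soc.} {\bf 148}, 2345--2357.

\end{thebibliography}
\end{document}
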